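\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tg}{\widetilde{g}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Random bipartite graphs with arbitrary part sizes]{The Genus of a Random Bipartite Graph with Arbitrary Part Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10; Secondary 05C80}

\begin{abstract}
Jing and Mohar determined the asymptotic genus of $G\in\cG_{n_1,n_2,p}$ when $n_1=\Theta(n_2)$ and $p$ avoids a sequence of phase transitions. We remove the restriction on the part sizes: for all $n_1\ge n_2\gg1$ and $p\gg(n_1n_2)^{-1/2}$ we locate the transitions and find the orientable and non-orientable genus between them. We also obtain explicit formulas inside the transitions, in an initial range of each transition when $n_2p\to\infty$ or $n_2p\to0$, and throughout one of them for the non-orientable genus. Finally, we show that inside a transition the non-orientable genus can be smaller than twice the orientable genus by a constant factor.
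\end{abstract}

\maketitle

\section{Introduction}

The \emph{genus} $g(G)$ of a graph $G$ is the least number of handles that must be added to the sphere so that $G$ can be embedded in the resulting surface. The \emph{non-orientable genus} $\tg(G)$ is defined in the same way with crosscaps. Computing the genus is NP-hard \cite{Tho}, which makes its typical value a natural object of study. Our reference for embeddings is \cite{MT}.

In the random graph $\cG_{n,p}$, each edge of $K_n$ is kept independently with probability $p$. The random bipartite graph $\cG_{n_1,n_2,p}$ arises in the same way from the complete bipartite graph with parts $X$ and $Y$, where $|X|=n_1\ge n_2=|Y|$. See \cite{JLR} for background on both models.

Archdeacon and Grable \cite{AG} found the genus of dense random graphs. R\"odl and Thomas extended their result as follows, and sparser graphs were later treated by Dowden, Kang and Krivelevich \cite{DKK}.

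\begin{theorem}[R\"odl and Thomas \cite{RT}]\label{thm:RT}
If $i\ge1$ and $n^{-\frac{i}{i+1}}\ll p\ll n^{-\frac{i-1}{i}}$, then $G\in\cG_{n,p}$ a.a.s.\ satisfies $\tg(G)\sim 2g(G)\sim\frac{i}{2(i+2)}pn^2$.
\end{theorem}

The bipartite analogue is known for parts of comparable size.

\begin{theorem}[Jing and Mohar \cite{JM}]\label{thm:JM}
If $i\ge2$, $n_1=\Theta(n_2)$ and $(n_1n_2)^{-\frac{i}{2i+1}}\ll p\ll(n_1n_2)^{-\frac{i-1}{2i-1}}$, then $G\in\cG_{n_1,n_2,p}$ a.a.s.\ satisfies $\tg(G)\sim 2g(G)\sim\frac{i}{i+1}pn_1n_2$.
\end{theorem}

Jing and Mohar also treated the range $p\gg n_2^{-2/3}$ and the case of constant $n_2$. Do, Erde and Kang \cite{DEK} proved that $(n_1n_2)^{-1/2}$ is the threshold for planarity. They found the genus when $n_1n_2p^2$ is a constant greater than $1$, for both balanced and unbalanced parts, and they treated $p=(n_1n_2)^{-1/2+o(1)}$ for balanced parts. To our knowledge, the remaining unbalanced range has been open, and no asymptotic formula was known inside any of the transitions in Theorems \ref{thm:RT} and \ref{thm:JM}.

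Our first result needs no relation between $n_1$ and $n_2$. Throughout the paper,
\[
\lambda=n_2p,\qquad d=n_1n_2p^2,\qquad t=n_1n_2p^3,\qquad \tau_i=\Bigl(p+\frac1{n_2}\Bigr)d^{\,i}.
\]
We also put
\[
a=n_1\lambda\bigl(1-(1-p)^{n_2-1}\bigr),\qquad b=n_1\bigl(1-(1-p)^{n_2}-\lambda(1-p)^{n_2-1}\bigr).
\]
Thus $b$ is the expected number of vertices in $X$ of degree at least two, and $a$ is the expected number of edges at these vertices.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $G\in\cG_{n_1,n_2,p}$, where $n_1\ge n_2\gg1$ and $d\gg1$. Then a.a.s.\ $\tg(G)\sim2g(G)$, with the following asymptotic value, in each of these cases.
\begin{itemize}
\item[\rm(a)] If $t\gg1$, then $\tg(G)\sim\frac12a-b$.
\item[\rm(b)] If $t\ll1$ and $n_1p^2=\Omega(1)$, then $\tg(G)\sim\frac16n_2^2\bigl(1-e^{-n_1p^2}\bigr)$.
\item[\rm(c)] If $\tau_{i-1}\ll1\ll\tau_i$ for a fixed $i\ge2$, then $\tg(G)\sim\frac{i}{i+1}a-b$.
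\item[\rm(d)] If $\tau_i\ll1$ for every fixed $i$, then $\tg(G)\sim a-b$.
\end{itemize}
\end{restatable}

Note that $\tau_1=t+n_1p^2$ and $\tau_{i+1}=d\tau_i$. Hence, up to passing to subsequences, the only cases left out are the phase transitions, where one of $t,\tau_2,\tau_3,\dots$ tends to a positive constant.

If $\lambda\gg1$, then $a\sim pn_1n_2$ and $b=o(a)$. So Theorem \ref{thm:JM} remains true when $n_1=\Theta(n_2)$ is weakened to $n_2p\gg1$. For bounded $\lambda$ both the value and the thresholds are different. For instance, if $\lambda$ is constant, the transitions occur at $n_1=\Theta(n_2^{1+1/i})$.

We next look inside the transitions. A \emph{$2$-packing} of $k$-cycles is a set of distinct $k$-cycles that covers no edge more than twice. Let $\nu_k(G)$ be the largest size of such a set. For $k\ge3$ and $\mu>0$, let $z$ be the unique positive solution of
\[
z=\mu\,Q(z)^{k-1},\qquad\text{where } Q(x)=(1+x)e^{-x},
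\]
and define
\[
\psi_k(\mu)=2-(2+2z+z^2)e^{-z}+\frac{z(1+z)}{k}\,e^{-z}.
\]

\begin{restatable}{theorem}{thmwindow}\label{thm:window}
Let $G\in\cG_{n_1,n_2,p}$, $N=pn_1n_2$, $i\ge1$ and $k=2i+2$. Suppose that $\lambda\gg1$ and $\tau_i\to\mu\in(0,\infty)$. Then the following hold a.a.s.
\begin{itemize}
\item[\rm(a)] For every $\mu$ we have $\tg(G)\sim\frac{(i+1)N-\nu_k(G)}{i+2}$.
\item[\rm(b)] If $(k-1)z^2<1+z$, then $\tg(G)\sim\frac{i+1-\psi_k(\mu)}{i+2}N$.
\item[\rm(c)] If $\mu\le\frac1{k-1}$, then $\tg(G)\sim2g(G)\sim\frac{i+1-\psi_k(\mu)}{i+2}N$.
\end{itemize}
\end{restatable}

Since $z\le\mu$, the condition in (b) holds whenever $\mu\le(k-1)^{-1/2}$. For $k=4$ it holds for all $\mu\le1.39$.

In all the results above that give both parameters, $\tg(G)\sim2g(G)$, and one might expect this for every $p\gg(n_1n_2)^{-1/2}$. This is false, already for $n_1=n_2$. In fact, for large $k$ the range in (c) is best possible up to an absolute constant factor.

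\begin{restatable}{theorem}{thmgap}\label{thm:gap}
There is an absolute constant $K$ with the following property. In the setting of Theorem \ref{thm:window}, suppose that $\lambda\gg\log n_1$ and $K/k\le\mu\le(2k)^{-2/3}$. Then a.a.s.
\[
2g(G)\ge\tg(G)+\frac{N}{8k^3}.
\]
\end{restatable}

Our last result concerns the transitions with $\lambda\ll1$. One of them can be described completely for the non-orientable genus.

\begin{restatable}{theorem}{thmsmall}\label{thm:small}
Let $G\in\cG_{n_1,n_2,p}$, where $n_2\gg1$ and $\lambda\ll1$.
\begin{itemize}
\item[\rm(a)] If $i\ge2$ and $\tau_i\to\mu\in(0,1/i]$, then a.a.s.
\[
\tg(G)\sim2g(G)\sim\frac{i-\psi_{i+1}(\mu)}{2(i+2)}\,n_1n_2^2p^2 .
\]
\item[\rm(b)] If $t\to\theta\in(0,\infty)$, then a.a.s.
\[
\tg(G)\sim\frac{n_2^2}{24}\bigl(1+2\theta+4e^{-\theta}-e^{-2\theta}\bigr).
\]
\end{itemize}
\end{restatable}

Along the way we obtain the corresponding formula inside the transitions of Theorem \ref{thm:RT} (Corollary \ref{cor:sub}). The description of the transitions is not complete. Beyond the stated ranges we have no explicit formula, and we do not prove that the normalized genus converges. We also have no formula inside a transition when $\lambda=\Theta(1)$.

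As in \cite{RT,JM}, we obtain faces from a large hypergraph matching and then destroy blossoms. Here the blossoms are controlled by a random labelling, which allows us to prescribe some faces and some local rotations beforehand.

Section 2 contains this construction. Theorem \ref{thm:main} is proved in Section 3, Theorems \ref{thm:window} and \ref{thm:gap} in Section 4, and Theorem \ref{thm:small} in Section 5.

\section{Preliminaries}

We write $A\ll B$ if $A/B\to0$ and $A\sim B$ if $A/B\to1$. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n_2\to\infty$. Cycle lengths are always fixed. We use the inequalities of Chernoff, Harris and Janson as given in \cite{JLR}.

By an \emph{embedding} we mean a $2$-cell embedding of each component in its own surface. Let $f(G)$ be the maximum number of faces in an orientable embedding, and let $\tf(G)\ge f(G)$ be the maximum over all embeddings. If $G$ has $\kappa$ components, then Euler's formula and additivity over components \cite{MT} give
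\begin{equation}\label{eq:euler}
\begin{split}
2g(G)&=e(G)-v(G)-f(G)+O(\kappa),\\
\tg(G)&=e(G)-v(G)-\tf(G)+O(\kappa).
\end{split}
\end{equation}
Adding an edge changes $g$ and $\tg$ by $O(1)$. They are not changed by deleting a vertex of degree at most one, or one of two vertices of degree two with the same neighbours.

In the bipartite setting $k$ is even and we put $k'=k+2$. Otherwise we put $k'=k+1$.

\begin{lemma}\label{lem:faces}
Suppose that $G$ has $\kappa$ components and $c$ cycles of length less than $k$. Consider an embedding in which exactly $f_k$ distinct $k$-cycles bound faces. These cycles form a $2$-packing, and the number of faces is at most
\[
\frac{2e(G)}{k'}+\Bigl(1-\frac k{k'}\Bigr)f_k+O(c+\kappa)\le\frac{2e(G)}{k}+O(c+\kappa).
\]
\end{lemma}

\begin{proof}
The boundary of a face contains a cycle unless its component is a tree, and each edge lies on at most two faces. So all but $2c+\kappa$ faces are bounded by a $k$-cycle or have length at least $k'$. A cycle that bounds two faces is a component. Now use that the face lengths sum to $2e(G)$.
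\end{proof}

Faces will be assembled from \emph{segments}, which are chosen in one of two ways.
\begin{itemize}
\item[(S1)] The segments are the two sides of each edge, directed oppositely. We put $U=V(G)$.
\item[(S2)] The graph is bipartite, and every $x\in X$ has degree at least two and comes with a cyclic order of its neighbours. The segments are the \emph{corners} $yxy'$, where $y'$ follows $y$ in this order. We put $U=Y$.
\end{itemize}
A segment has an initial and a terminal \emph{end}, located at different vertices of $U$. For each $u\in U$ and each edge at $u$, exactly two ends reach $u$ along this edge, one initial and one terminal. We call them \emph{twins}.

A \emph{circuit} is a set of segments that together form a cycle of $G$. It is \emph{directed} if the directions of the segments agree. A pair of ends at which two consecutive segments meet is a \emph{joint}. A \emph{packing} is a family of circuits no two of which share a segment.

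Given a packing, consider the graph on all ends whose edges are the pairs of twins and the joints. Its components are paths and cycles, each located at a single vertex of $U$. Following \cite{RT,JM}, we call the cycles \emph{blossoms}. Each path connects two ends of unused segments, and we call these two ends \emph{partners}. Two unused segments are \emph{neighbours} if an end of one is the partner of an end of the other. A segment has at most two neighbours and is not its own neighbour.

The next lemma is a variant of \cite[Lemma 2.1]{RT}.

\begin{lemma}\label{lem:glue}
If $G$ has a packing $\cP$ with $\beta$ blossoms, then $\tf(G)\ge|\cP|-\beta$. If all circuits of $\cP$ are directed, then $f(G)\ge|\cP|-\beta$.
\end{lemma}

\begin{proof}
Delete one circuit from each blossom. At every $u\in U$, add joints that link the paths at $u$ into a single cycle. In the directed case each path has one initial and one terminal extremity, and we only join initial ends to terminal ends. The segments now form closed walks, among which are the remaining circuits. Attach a disc along each walk. Every edge is covered twice and the link of every non-isolated vertex is one cycle, so we obtain an embedding. In the directed case every edge is traversed once in each direction, so the embedding is orientable.
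\end{proof}

For non-negative weights $w$ on the edges of a hypergraph, let $w(s)$ be the total weight of the edges containing $s$. Define $w(s,s')$ similarly for $s\ne s'$. We use Kahn's fractional form of the theorem of Frankl and R\"odl \cite{FR} and Pippenger.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For all $k\ge2$ and $\eps>0$ there is $\eta>0$ such that the following holds. If a $k$-uniform hypergraph has weights with $w(s)\le1$ and $w(s,s')\le\eta$ for all $s\ne s'$, then it has a matching of size at least $1-\eps$ times the total weight.
\end{theorem}

\begin{lemma}\label{lem:complete}
For all $k\ge2$ and $\eps>0$ there is $\delta>0$ such that the following holds. Let $\cP$ be a packing and let $\Omega$ be the set of unused segments. Let $\cC$ be a family of circuits, each consisting of $k$ segments of $\Omega$, with weights such that
\[
\sum_{s\in\Omega}|w(s)-1|\le\delta|\Omega|\qquad\text{and}\qquad\sum_{s\ne s'}w(s,s')^2\le\delta|\Omega|.
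\]
Then $\cP$ can be extended by at least $(1-\eps)|\Omega|/k$ members of $\cC$ without creating a new blossom.
\end{lemma}

\begin{proof}
Let $M=|\Omega|$, so there are $M$ pairs of partners. Fix an integer $L\ge2k/\eps$, let $\eta$ be small in terms of $k,L,\eps$, and put $\delta=\eta^2$. By \emph{trimming} we mean dividing each $w(C)$ by $\max\{1,\max_{s\in C}w(s)\}$. This makes all $w(s)\le1$ and loses total weight at most $\sum_s\max\{w(s)-1,0\}$.

Discard the circuits that contain a pair with $w(s,s')>\eta$. Their weight is at most $\delta M/\eta$. Then discard the circuits that contain two neighbours, whose weight is now at most $\eta M$. After trimming we have weights $w_1$ with $w_1(s)\le1$, $w_1(s,s')\le\eta$, and total weight at least $M/k-4\eta M$.

For each pair of partners, independently choose a uniform $\ell\in\mathbb Z_L$ and give the two ends the labels $(\ell,+)$ and $(\ell,-)$ in random order. Call a circuit \emph{good} if each of its joints has labels of the form $(\ell,+)$ and $(\ell+1,-)$. Let $w_2(C)=(2L)^kw_1(C)$ for good $C$, and $w_2(C)=0$ otherwise.

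Fix $s$ and condition on the labels of its two ends. The $2k$ ends of a remaining circuit $C\ni s$ lie in different pairs of partners, and each joint has an end outside $s$. So $C$ is good with conditional probability $(2L)^{-k}$, and $w_2(s)$ has conditional mean $w_1(s)$. The events for $C$ and $C'$ are conditionally independent unless $C'\setminus\{s\}$ contains a segment of $C\setminus\{s\}$ or a neighbour of one. For a given $C$, such circuits $C'\ni s$ have $w_1$-weight at most $3k\eta$. So the conditional variance of $w_2(s)$ is at most $3k\eta(2L)^{2k}$, and some labelling satisfies
\[
\sum_s|w_2(s)-w_1(s)|\le(2L)^k\sqrt{3k\eta}\,M .
\]
Also $w_2(s,s')\le(2L)^k\eta$. Trim $w_2$ and apply Theorem \ref{thm:kahn}. If $\eta$ is small enough, we get at least $(1-\eps/2)M/k$ disjoint good circuits.

A new blossom alternates between new joints and paths connecting partners. Going around it in the appropriate direction, $\ell$ increases by one at every new joint. So it contains at least $L$ pairs of partners, and there are at most $M/L\le\eps M/(2k)$ new blossoms. Delete one new circuit from each.
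\end{proof}

\begin{corollary}\label{cor:moments}
Let $\cP,\Omega,\cC$ be as above, but random. Suppose that there are numbers $M,\Delta$ such that:
\begin{enumerate}
\item $\E|\Omega|\sim M$, and a.a.s.\ $|\Omega|\sim M$;
\item the expected number of pairs $(s,C)$ with $s\in C\in\cC$ is $(1+o(1))M\Delta$;
\item the expected number of triples $(s,C,C')$ with $C,C'\in\cC$ and $s\in C\cap C'$ is at most $(1+o(1))M\Delta^2$, and those with $|C\cap C'|\ge2$ contribute $o(M\Delta^2)$.
\end{enumerate}
Then a.a.s.\ $\cP$ can be extended by $(1-o(1))M/k$ members of $\cC$ without creating a new blossom.
\end{corollary}

\begin{proof}
Give each circuit weight $1/\Delta$. Then $\sum_s(w(s)-1)^2$ and $\sum_{s\ne s'}w(s,s')^2$ have expectation $o(M)$. By the inequalities of Markov and Cauchy--Schwarz, Lemma \ref{lem:complete} a.a.s.\ applies for every fixed $\eps$.
\end{proof}

\section{Genus between the phase transitions}

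We begin with the case of large degrees, where both models can be handled at once. In \emph{the large-degree setting}, $\Gamma$ is $K_{n_1,n_2}$ or $K_{n_2}$, the graph $G$ is the $p$-random subgraph of $\Gamma$, and $\lambda=n_2p\gg1$. Put $N=p\,e(\Gamma)$. Then a.a.s.\ $e(G)\sim N$, and $v(G)=o(N)$.

Let $\mu_k$ be the expected number of $k$-cycles through an edge, given that this edge is present. For the two choices of $\Gamma$ we have, respectively,
\[
\mu_k\sim(n_1n_2)^{k/2-1}p^{k-1}\qquad\text{and}\qquad\mu_k\sim n_2^{k-2}p^{k-1}.
\]
In both cases $\mu_{k'}\gg\mu_k$.

\begin{lemma}\label{lem:overlap}
In the large-degree setting, let $J\subseteq\Gamma$ have bounded size and let $e\in E(J)$. Given $J\subseteq G$, the expected number of $k$-cycles $C\not\subseteq J$ of $G$ that contain $e$ and a vertex of $J$ outside $e$ is $O(\mu_k/\lambda)$.
\end{lemma}

\begin{proof}
There are $O(1)$ choices for the graph $C\cap J$ and its position in $C$. It is a forest. If it has $j\ge1$ vertices outside $e$, then it has at most $j$ edges other than $e$. So its contribution is $O(\mu_kn_2^{-j}p^{-j})$.
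\end{proof}

\begin{lemma}\label{lem:large}
In the large-degree setting, if $\mu_k\gg1$, then a.a.s.\ $f(G)\ge(2/k-o(1))N$.
\end{lemma}

\begin{proof}
Use (S1) with $\cP=\varnothing$, and let $\cC$ consist of the directed $k$-cycles. Put $M=2N$ and $\Delta=\mu_k$. Conditions (1) and (2) of Corollary \ref{cor:moments} are immediate. Given a directed cycle $C$ through $s$, the expected number of $C'\ni s$ that meet $C$ only in the edge of $s$ and its endvertices is at most $\mu_k$. By Lemma \ref{lem:overlap}, the other $C'$ contribute $O(1+\mu_k/\lambda)=o(\mu_k)$. This gives (3), and Lemma \ref{lem:glue} finishes the proof.
\end{proof}

When $\lambda$ is bounded, blossoms centred in $X$ can no longer be discarded cheaply. We therefore fix the rotations in $X$ first. For $r\in\{2,3\}$, let $G_r$ be obtained from $G\in\cG_{n_1,n_2,p}$ by deleting the vertices of $X$ of degree less than $r$. Let $a_r=\E\,e(G_r)$, and let $b_r$ be the expected number of remaining vertices of $X$. Thus $a_2=a$ and $b_2=b$.

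Suppose that $\lambda=O(1)$, and let $\xi\sim\mathrm{Bin}(n_2,p)$. For each fixed $j\ge0$ we have $\E[\xi^j\mathbf 1_{\xi\ge r}]=\Theta(\lambda^r)$. So $a_r$ and $b_r$ have order $n_1\lambda^r$. If this tends to infinity, both counts are a.a.s.\ asymptotic to their means, by Chebyshev's inequality.

\begin{lemma}\label{lem:bounded}
Let $\lambda=O(1)$, $r\in\{2,3\}$, $m\ge2$ and $\gamma=a_r/n_2$. If $\gamma^{m-1}\gg n_2\gg1$, then a.a.s.\ $f(G_r)\ge(1-o(1))a_r/m$.
\end{lemma}

\begin{proof}
Order the neighbours of each $x\in X$ cyclically at random, and use (S2) in $G_r$ with $\cP=\varnothing$. Let $\cC$ consist of the directed circuits with $m$ corners. A given triple $yxy'$ is a corner with probability $\alpha=a_r/(n_1n_2(n_2-1))$, and corners at different vertices of $X$ are independent. So, given a corner $s$, the expected number of circuits through it is
\[
\Delta=(1+o(1))\,n_2^{m-2}(n_1\alpha)^{m-1}\sim\gamma^{m-1}/n_2\gg1 .
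\]
This gives conditions (1) and (2) of Corollary \ref{cor:moments} with $M=a_r$.

For (3), condition on a circuit $C\ni s$ being present. The degrees of its $m$ vertices in $X$ are then size-biased copies of $\xi\mathbf 1_{\xi\ge r}$, so their sum $Z$ has bounded moments. Condition also on the neighbourhoods and cyclic orders of these vertices. We count the circuits $C'\ni s$ in which exactly $j$ of the other $m-1$ corners are at these vertices.

The case $j=0$ contributes at most $\Delta$, and in this case $C\cap C'=\{s\}$. The case $j=m-1$ contributes at most $Z^{m-1}$. Suppose that $1\le j\le m-2$. There are $O(Z^j)$ choices for the $j$ corners and their positions. Together with $s$ they determine at least $j+2$ of the vertices of $C'$ in $Y$. So the contribution is
\[
O\bigl(Z^jn_2^{m-j-2}(n_1\alpha)^{m-j-1}\bigr)=O(Z^j\Delta/\gamma^j).
\]
As $\gamma\gg1$, the cases $j\ge1$ contribute $o(\Delta)$ in expectation. Now apply Corollary \ref{cor:moments} and Lemma \ref{lem:glue}.
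\end{proof}

For very small $\lambda$, only the vertices of degree two in $X$ matter. The auxiliary graph in the next proof is the \emph{$2$-centre} introduced in \cite{DEK}.

\begin{lemma}\label{lem:centre}
Let $\lambda\ll1$, $t\ll1$, $d\gg1$ and $q=1-e^{-n_1p^2}$. Then $G\in\cG_{n_1,n_2,p}$ and $H\in\cG_{n_2,q}$ can be coupled so that a.a.s.\ $g(G)=g(H)+o(qn_2^2)$ and $\tg(G)=\tg(H)+o(qn_2^2)$.
\end{lemma}

\begin{proof}
The expected number of edges at vertices of $X$ of degree at least three is $O(n_1\lambda^3)=O(n_2^2t)$. This is $o(qn_2^2)$, because $t=\lambda n_1p^2=o(\min\{1,n_1p^2\})$. After these vertices are deleted, $G$ has the same $g$ and $\tg$ as the graph $H_0$ on $Y$ whose edges are the neighbourhoods of the vertices of degree two in $X$.

Each pair is an edge of $H_0$ with probability $1-(1-p^2(1-p)^{n_2-2})^{n_1}\sim q$, and these events are negatively correlated. So a.a.s.\ $e(H_0)\sim q\binom{n_2}2$. Given their numbers of edges, both $H_0$ and $H$ are uniformly distributed. We may therefore couple them so that one contains the other, and then they a.a.s.\ differ in $o(qn_2^2)$ edges.
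\end{proof}

We can now prove the first theorem, which we restate.

\thmmain*

\begin{proof}
In case (b) we have $\lambda=t/(n_1p^2)\ll1$. Let $H$ be as in Lemma \ref{lem:centre}. Lemmas \ref{lem:faces} and \ref{lem:large} with $k=3$ give $f(H)\sim\tf(H)\sim\frac23e(H)$. Hence $\tg(H)\sim2g(H)\sim qn_2^2/6$ by \eqref{eq:euler}, as required.

For the other cases, note that $a=\Theta(n_2d/(1+\lambda))$. The expected number of cycles of length at most $2i$ is $O(d^{\,i})=O(a\tau_{i-1})$. So in case (c) there are a.a.s.\ $o(a)$ such cycles, and in case (d) this holds for every fixed $i$. By passing to subsequences we may assume that $\lambda\gg1$ or $\lambda=O(1)$.

Suppose that $\lambda\gg1$. Then $a\sim N$, $b=o(N)$, $t\sim\mu_4$ and $\tau_i\sim\mu_{2i+2}$. Put $i=1$ in case (a). In cases (a) and (c), Lemmas \ref{lem:faces} and \ref{lem:large} with $k=2i+2$ give $f(G)\sim\tf(G)\sim N/(i+1)$. In case (d), Lemma \ref{lem:faces} gives $\tf(G)=o(N)$. Now use \eqref{eq:euler}.

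Suppose that $\lambda=O(1)$. Then $a_2/n_2=\Theta(d)$ and $a_3/n_2^2=\Theta(t)$, and $G_r$ has at most $n_2$ components. In cases (c) and (d) we may replace $G$ by $G_2$, for which a.a.s.\ $e(G_2)-v(G_2)=a-b+o(a)$. In case (c) we have $(a_2/n_2)^i/n_2=\Theta(\tau_i)\gg1$. So Lemma \ref{lem:bounded} with $m=i+1$ and Lemma \ref{lem:faces} give $f(G_2)\sim\tf(G_2)\sim a/(i+1)$. In case (d) we have $\tf(G_2)=o(a)$. Since $b\le a/2$, the error $o(a)$ in \eqref{eq:euler} is negligible in both cases.

In case (a), the values of $g$ and $\tg$ for $G$ and for $G_3$ differ by $O(n_2^2)=o(a_3)$, since only one vertex of degree two per pair in $Y$ matters. Lemma \ref{lem:bounded} with $r=3$ and $m=2$, together with Lemma \ref{lem:faces}, gives $f(G_3)\sim\tf(G_3)\sim a_3/2$. So $\tg(G)$ and $2g(G)$ are both $\frac12a_3-b_3+o(a_3)$. Finally, $\frac12a-b=\frac12a_3-b_3\ge a_3/6$.
\end{proof}

\section{Genus at the phase transitions}

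Throughout this section we work in the large-degree setting and assume that $\mu_k\to\mu\in(0,\infty)$. Then $p\to0$ and $\mu_{k'}\gg1$, and there are a.a.s.\ $o(N)$ cycles shorter than $k$. By Lemma \ref{lem:faces}, a.a.s.
\begin{equation}\label{eq:upper}
f(G)\le\tf(G)\le\frac{2N}{k'}+\Bigl(1-\frac k{k'}\Bigr)\nu_k(G)+o(N).
\end{equation}

Let $\cH$ be the hypergraph whose \emph{nodes} are the edges of $G$ and whose hyperedges are the $k$-cycles of $G$. The \emph{$R$-ball} at a node consists of the node and all hyperedges that contain a node at distance less than $R$ from it. A \emph{hypertree} is a hypergraph whose incidence graph is a tree. Let $\cT$ be the random rooted hypertree in which each node independently has $\mathrm{Poisson}(\mu)$ child hyperedges, each with $k-1$ new nodes.

\begin{lemma}\label{lem:local}
Fix $R$, and let $F\subseteq\Gamma$ have bounded size and no cycle of length at most $k$. Given $F\subseteq G$, the $R$-balls at the edges of $F$ are a.a.s.\ disjoint hypertrees. They converge jointly in distribution to the $R$-balls at the roots of independent copies of $\cT$.
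\end{lemma}

\begin{proof}
Order the children of each node at random, and order the edges of each child cycle starting from a fixed end of its parent edge. Fix an ordered forest of hypertrees of depth at most $R$ with roots $E(F)$. Call its nodes of depth less than $R$ \emph{inner}, and let them have $c_1,\dots,c_m$ children. A \emph{realization} is a graph $J$ built from $F$ according to this ordered pattern, each cycle being attached along its parent edge with $k-2$ new vertices. The only $k$-cycles of $J$ are the attached ones. The expected number of realizations in $G$ tends to $\mu^{c_1+\dots+c_m}$.

Condition on $J\subseteq G$, and consider the $k$-cycles through inner edges that are not contained in $J$. By Lemma \ref{lem:overlap}, a.a.s.\ there is none that meets $J$ in more than two vertices. Each of the others is present with probability $p^{k-1}=o(1)$, and their expected number tends to $m\mu$. The expected number of pairs $C\ne C'$ of them that share an edge outside $J$ is $o(1)$, by Lemma \ref{lem:overlap} applied to $J\cup C$. By the inequalities of Harris and Janson, the probability that no further cycle contains an inner edge tends to $e^{-m\mu}$.

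Taking the random orders into account, the given forest occurs with probability at least $\prod_je^{-\mu}\mu^{c_j}/c_j!-o(1)$. These products are the probabilities of the corresponding forests for independent copies of $\cT$. They sum to $1$, and the lemma follows.
\end{proof}

Taking for $F$ one edge and then two disjoint edges, and using Chebyshev's inequality, we get the following consequence. The proportion of nodes of $\cH$ whose $R$-ball has a given property converges in probability to the corresponding probability in $\cT$.

The next lemma uses a recursion of the kind that goes back to Karp and Sipser \cite{KS}. See \cite{GNS} for the local method, and \cite{LR} for the analogous recursion for matchings in random hypergraphs.

\begin{lemma}\label{lem:nu}
If $(k-1)z^2<1+z$, then a.a.s.\ $\nu_k(G)\sim\psi_k(\mu)N$.
\end{lemma}

\begin{proof}
We first show that every orbit of the decreasing function $h(x)=\mu Q(x)^{k-1}$ on $[0,\infty)$ converges to $z$. Let $\sigma(x)=(k-1)x^2/(1+x)$, so that $h'(x)=-h(x)\sigma(x)/x$. If $h(u)=v$ and $h(v)=u$, then $(h\circ h)'(u)=\sigma(u)\sigma(v)$. For $u=v=z$ this is less than $1$ by assumption. If $u<v$, then
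\[
\ln v-\ln u=\ln h(u)-\ln h(v)=\int_{\ln u}^{\ln v}\sigma(e^s)\,ds .
\]
So $\sigma(e^s)$ has mean $1$ on this interval, and $\ln\sigma(e^s)$ has mean at most $0$ by Jensen's inequality. The latter function is strictly concave, so again $\sigma(u)\sigma(v)<1$. Thus $h\circ h$ has derivative less than $1$ at each of its fixed points, and hence it has only one. As $h\circ h$ is increasing and bounded, the claim follows.

Next consider a finite hypertree with capacities $c(u)\in\{0,1,2\}$. Let $\cM$ be a largest set of hyperedges that covers each node $u$ at most $c(u)$ times. For $u\in C$, define $m(C,u)\in\{0,1\}$ recursively as follows. Say that $u$ is \emph{open for $C$} if
\[
\sum_{C'\ni u,\ C'\ne C}m(C',u)<c(u),
\]
and put $m(C,u)=1$ exactly when all nodes of $C$ other than $u$ are open for $C$. By induction, $m(C,u)$ is the amount by which the optimum in the branch at $u$ starting with $C$ increases when the use of $C$ is permitted. Indeed, by the induction hypothesis, the optimum for a union of branches at a node $u'$ of capacity $c$ is a constant plus $\min\{c,\sum m(C',u')\}$. So giving up one unit of capacity at $u'$ costs nothing if $u'$ is open, and costs $1$ (or is impossible) otherwise.

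Let $r(C)$ be the number of nodes of $C$ that are not open for $C$, and let $I(u)=\sum_{C\ni u}m(C,u)$. Suppose that all nodes within distance one of $u$ have capacity $2$. For $C\ni u$, the best set containing $C$ exceeds the best set avoiding $C$ by $1-r(C)$. We obtain three facts.
\begin{itemize}
\item If $C\ni u$ and $r(C)=0$, then $C\in\cM$. If $r(C)\ge2$, then $C\notin\cM$.
\item If $I(u)\ge3$, then $\cM$ covers $u$ twice, and $u$ is open for no hyperedge.
\item If $I(u)\le2$, then exactly $I(u)$ hyperedges at $u$ have $r(C)=0$, and $u$ is not the only non-open node of any hyperedge.
\end{itemize}
Let each $C\in\cM$ send $1/k$ to each of its nodes if $r(C)=0$, and send $1$ to its non-open node if $r(C)=1$. Then $u$ receives $\chi(I(u))$, where $\chi(j)=j/k$ for $j\le2$ and $\chi(j)=2$ for $j\ge3$.

Now give all nodes capacity $2$ and fix $R$. Call $u$ \emph{settled} if its $R$-ball is a hypertree and the values $m(C,u)$ computed in this ball do not depend on which nodes at distance $R$ are declared open. The dependence on this choice is monotone. At the root of $\cT$, the two extreme choices make $I$ Poisson with means $h^{\circ(R-1)}(\mu)$ and $h^{\circ(R-1)}(0)$, and both means tend to $z$. So, as $R\to\infty$, the root is settled with probability tending to $1$, and $I$ converges in distribution to $\mathrm{Poisson}(z)$.

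Call a node of $\cH$ \emph{regular} if its $(R+2)$-ball is a hypertree and all nodes within distance one of it are settled. For any $D$, the number of nodes within distance one of an unsettled node is at most $D$ times the number of unsettled nodes, plus the number of nodes whose $2$-ball has more than $D$ nodes. So by Lemma \ref{lem:local}, the number $B$ of non-regular nodes is a.a.s.\ at most $\eps_RN$, where $\eps_R\to0$ as $R\to\infty$.

Let $\cM$ be a maximum $2$-packing in $G$. In the $(R+2)$-ball at a regular node, $\cM$ is optimal for the capacities left by its other members, and these equal $2$ away from the boundary. So the three facts hold at every regular node, with the values of $m$ supplied by the settled nodes. Let the members of $\cM$ that contain a regular node send charges as above. At most $2B$ members send nothing, and no node receives more than $2$. Therefore
\[
\Bigl||\cM|-\sum_{u\text{ regular}}\chi(I(u))\Bigr|\le4B .
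\]
Apply Lemma \ref{lem:local} and let $R\to\infty$. We find that $|\cM|/N$ converges in probability to $\E\,\chi(\mathrm{Poisson}(z))=\psi_k(\mu)$.
\end{proof}

To match \eqref{eq:upper}, we must complete a $2$-packing with faces of length $k'$. We begin with orientable embeddings. Call a component of $\cH$ \emph{$R$-small} if it is a hypertree with at most $R$ hyperedges. Let $\nu^R$ be the largest size of a $2$-packing contained in the $R$-small components.

\begin{lemma}\label{lem:orient}
For every fixed $R$, a.a.s.\ $f(G)\ge\frac{2N}{k'}+(1-\frac k{k'})\nu^R-o(N)$.
\end{lemma}

\begin{proof}
In each $R$-small component, independently, choose a maximum $2$-packing uniformly at random. Its cycles can be directed so that no arc is used twice, by proceeding along the tree. Choose such directions uniformly at random. This gives a packing $\cP$ of $\nu^R$ directed circuits in (S1). It has no blossom, since a blossom would give a cycle in the incidence graph of the component.

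Reversing all directions is a symmetry. So, given $G$, the probability that an arc is unused depends only on the isomorphism type of the $(R+1)$-ball at its edge. Let $F$ be as in Lemma \ref{lem:local}, and specify one arc on each edge of $F$. Given $F\subseteq G$, the probability that all these arcs are unused tends to $\rho^{e(F)}$, for a constant $\rho\ge e^{-\mu}$ that does not depend on $F$.

Let $\cC$ consist of the directed $k'$-cycles of unused arcs, and put $M=2\rho N$ and $\Delta=\rho^{k'-1}\mu_{k'}$. We check the conditions of Corollary \ref{cor:moments}. For (1), take $F$ to be one edge and then two disjoint edges. For (2), take $F$ to be a $k'$-cycle. For (3), take $F$ to be two $k'$-cycles that meet only in one edge and its endvertices. All other pairs of cycles through an edge contribute $o(N\mu_{k'}^2)$, by Lemma \ref{lem:overlap}. So $\cP$ extends by $(2N-k\nu^R)/k'-o(N)$ directed circuits, and Lemma \ref{lem:glue} applies.
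\end{proof}

\begin{corollary}\label{cor:sub}
If $\mu\le1/(k-1)$, then a.a.s.
\[
\tg(G)\sim2g(G)\sim\Bigl(1-\frac2{k'}-\Bigl(1-\frac k{k'}\Bigr)\psi_k(\mu)\Bigr)N .
\]
In particular, if $G\in\cG_{n,p}$, $k\ge3$ and $n^{k-2}p^{k-1}\to\mu\in(0,\frac1{k-1}]$, then a.a.s.\ $\tg(G)\sim2g(G)\sim\frac{k-1-\psi_k(\mu)}{2(k+1)}pn^2$.
\end{corollary}

\begin{proof}
The hypertree $\cT$ is almost surely finite. So for every $\eps>0$ there is $R$ such that a.a.s.\ all but $\eps N$ nodes lie in $R$-small components, and then $\nu^R\ge\nu_k(G)-2\eps N$. Since $z\le\mu$, Lemma \ref{lem:nu} applies. Combine it with Lemma \ref{lem:orient}, \eqref{eq:upper} and \eqref{eq:euler}.
\end{proof}

For every $\mu$ we have $\nu^1=\Omega(N)$ and $k\nu_k(G)\le2(1-e^{-\mu}+o(1))N$ a.a.s. So $f(G)/N$ and $\tf(G)/N$ stay strictly between $2/k'$ and $2/k$. Thus, for $\lambda\gg1$, the ranges of $p$ in Theorem \ref{thm:main}(a) and (c) cannot be enlarged.

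If orientability is not required, then in a bipartite graph an arbitrary $2$-packing can be completed. This rests on the following Tur\'an-type statement, which for comparable parts follows from the work of Haxell, Kohayakawa and \L uczak \cite{HKL}. We derive it from the container theorem \cite{BMS,ST} in the standard way.

\begin{lemma}\label{lem:turan}
Let $\Gamma=K_{n_1,n_2}$ and $\eps>0$. Then a.a.s.\ every subgraph of $G$ with at least $3\eps N$ edges contains a $k'$-cycle.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem 2.2]{BMS}. Let $\mathcal K$ be a $k'$-uniform hypergraph on $v$ vertices in which every set of at least $\eps v$ vertices spans at least $\eps'e(\mathcal K)$ edges. Let $p_0\in(0,1)$, and suppose that for $1\le j\le k'$ any $j$ vertices lie in at most $cp_0^{j-1}e(\mathcal K)/v$ edges. Then there is a family of sets $S$ of size at most $Dp_0v$, with associated sets $A(S)$ of size less than $\eps v$, such that each independent set $I$ satisfies $S\subseteq I\subseteq S\cup A(S)$ for some $S$. Here $D$ depends only on $k',c,\eps,\eps'$.

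Let $\mathcal K$ be the hypergraph of $k'$-cycles on the vertex set $E(\Gamma)$. Since $\lambda\gg1$ and $\mu_{k'}\gg1$, we can choose $p_0=o(p)$ with $n_2p_0\ge1$ and $(n_1n_2)^{k'/2-1}p_0^{k'-1}\ge1$. The second inequality gives the degree condition for $j=k'$. The first gives it for $j<k'$, because $j$ edges of a cycle then span at least $j+1$ vertices.

The biadjacency matrix of a subgraph of $\Gamma$ with at least $\eps n_1n_2$ edges has a singular value of at least $\eps\sqrt{n_1n_2}$. So this subgraph has at least $\eps^{k'}(n_1n_2)^{k'/2}$ closed walks of length $k'$. Only $O((n_1n_2)^{k'/2}/n_2)$ of them repeat a vertex. Hence the density condition holds as well.

Suppose that $G$ has a subgraph with $3\eps N$ edges and no $k'$-cycle. Then for some $S$ we have $S\subseteq E(G)$, and $G$ has at least $2\eps N$ edges in $A(S)\setminus S$. By Chernoff's bound, the probability of this is at most
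\[
\sum_{s\le Dp_0v}\binom vsp^se^{-\eps N/3}\le e^{-\eps N/3}\sum_{s\le DNp_0/p}\frac{N^s}{s!}=e^{-\eps N/3+o(N)}.\qedhere
\]
\end{proof}

\thmwindow*

\begin{proof}
Note that $\mu_k\sim\tau_i$. Part (c) is Corollary \ref{cor:sub}, and (b) follows from (a) and Lemma \ref{lem:nu}. For (a), by \eqref{eq:euler} it suffices to show that \eqref{eq:upper} is tight for $\tf(G)$.

Take a maximum $2$-packing, and assign sides of edges to its cycles so as to obtain a packing in (S1). For any fixed $L$, at most $2e(G)/L$ blossoms have $L$ or more joints. A shorter blossom passes through an edge whose $L$-ball is not a hypertree, and by Lemma \ref{lem:local} there are a.a.s.\ $o(N)$ such edges. Each edge is on at most two blossoms. So the packing a.a.s.\ has $o(N)$ blossoms.

We extend it greedily. Suppose that at least $12\eps N$ segments are unused. Say that two of them conflict if they are neighbours or are sides of the same edge. Each has at most three conflicts, so there are $3\eps N$ unused segments with no conflict among them. By Lemma \ref{lem:turan}, these contain a circuit of length $k'$. This circuit has at most one joint at each vertex and none of its joints connects partners, so adding it creates no blossom. The process stops only after at least $(2e(G)-k\nu_k(G)-12\eps N)/k'$ circuits have been added. Now apply Lemma \ref{lem:glue} and let $\eps\to0$.
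\end{proof}

We turn to the difference between the two parameters. In the range considered below, almost all $k$-cycles can be faces simultaneously, but many of them cannot be given compatible directions.

\thmgap*

\begin{proof}
The hypothesis forces $k\ge4K^3$, so we may assume that $k$ is large. Theorem \ref{thm:window}(b) applies. Since $Q(z)\ge1-z^2/2$ and $z\le\mu$, we have
\begin{equation}\label{eq:psi}
\psi_k(\mu)\ge\frac{zQ(z)}k=\frac{\mu Q(z)^k}{k}\ge\frac\mu k-\frac{\mu^3}2\ge\frac\mu k-\frac1{8k^2}.
\end{equation}

Let $p_1=p(k\mu)^{-1/(k-1)}$, so that $1+(\ln K)/k\le p/p_1\le2$. We first expose a subgraph $G_1\subseteq G$ distributed as $\cG_{n_1,n_2,p_1}$. In $G_1$ the value of $\mu_k$ tends to $1/k$. Given $G_1$, every other edge of $\Gamma$ lies in $G$ independently with probability at least $p_1(\ln K)/k$. Put $N_1=p_1n_1n_2$, and let $T$ and $T_1$ be the numbers of $k$-cycles in $G$ and $G_1$. Their variances are $O(N)$ by Lemma \ref{lem:overlap}, so a.a.s.\ $T\sim\mu N/k$ and $T_1\sim N_1/k^2$.

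Since $\lambda\gg\log n_1$, a.a.s.\ all degrees in $G_1$ are asymptotic to their means. Then $G_1$ has $(1+o(1))n_1n_2/k$ walks of length $k-1$ from $X$ to $Y$, and almost all of them are paths. Let $v_0\dots v_{k-1}$ be a stationary simple random walk on $G_1$. Up to reversal, it takes each of these values with asymptotically the same probability.

Let $Z$ count the steps of a walk that lie on $k$-cycles of $G_1$. By Lemma \ref{lem:local}, for a fixed path conditioned to lie in $G_1$, the variable $Z$ converges to $\mathrm{Bin}(k-1,1-e^{-1/k})$, whose fourth moment is at most $15$. Let $W_{xy}$ be the number of paths of length $k-1$ in $G_1$ from $x\in X$ to $y\in Y$. By Lemma \ref{lem:overlap}, $\E\binom{W_{xy}}2\le1/(2k^2)+o(1)$. By Markov's inequality, with probability at least $\frac12-o(1)$ the graph $G_1$ has the a.a.s.\ properties above and also satisfies
\begin{equation}\label{eq:markov}
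\E_{\rm walk}Z^4\le61\qquad\text{and}\qquad\sum_{x,y}\binom{W_{xy}}2\le\frac{3n_1n_2}{k^2}.
\end{equation}
Fix such a $G_1$.

Let $\cP_1$ be a set of at least $T_1/2$ distinct $k$-cycles of $G_1$, directed so that no arc is used twice. There are at most $3^{T_1}$ choices for $\cP_1$. Let $A$ be the set of arcs used, and put $\eta=|A|/(2e(G_1))\ge(1-o(1))/(4k)$. Let $U_+$ count the steps of a walk that lie in $A$, and let $U_-$ count the steps whose reverse lies in $A$. Call the walk \emph{blocked} if $U_+U_->0$. A cycle containing a blocked path shares an arc with $\cP_1$, whichever way it is directed.

Let $\varphi(v)$ be the fraction of the arcs entering $v$ that lie in $A$. Let $P$ be the transition operator of the walk, which is self-adjoint with respect to the stationary measure. Suppose that $s<s'$ and $s'-s$ is odd. The probability that step $s$ and the reverse of step $s'$ both lie in $A$ is
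\[
\langle\varphi,P^{s'-s-1}\varphi\rangle=\|P^{(s'-s-1)/2}\varphi\|^2\ge\langle\varphi,1\rangle^2=\eta^2 .
\]
There are $\frac k2(\frac k2-1)\ge k^2/8$ such pairs $s,s'$, so $\E_{\rm walk}U_+U_-\ge1/129$. Also $U_+U_-\le Z^2$. By \eqref{eq:markov} and the Cauchy--Schwarz inequality, the walk is blocked with probability at least $3c_0$, where $c_0=1/(3\cdot61\cdot129^2)$. So there are at least $2c_0n_1n_2/k$ blocked paths of length $k-1$. By \eqref{eq:markov} again, the number of non-adjacent pairs $xy$ joined by such a path is at least
\[
\frac{2c_0n_1n_2}k-\frac{3n_1n_2}{k^2}-e(G_1)\ge\frac{c_0n_1n_2}k .
\]

The expected number of these pairs that become edges of $G$ is at least $c_0(\ln K)N_1/k^2$. This is at least $16T_1$ if $K$ is large enough. By Chernoff's bound, the probability that fewer than $T_1$ of them become edges is at most $e^{-2T_1}$. A union bound shows that a.a.s., for every choice of $\cP_1$, the graph $G$ has at least $T_1$ cycles of length $k$ that contain a blocked path.

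Now take any orientable embedding of $G$, and direct the $k$-cycles that bound faces according to the orientation. Either fewer than $T_1/2$ of them lie in $G_1$, or those that do form a set $\cP_1$ as above. In both cases at least $T_1/2$ of the $k$-cycles of $G$ do not bound faces. Since $N_1\ge N/2$, inequality \eqref{eq:psi} gives
\[
f_k\le T-\frac{T_1}2\le\Bigl(\frac\mu k-\frac1{4k^2}+o(1)\Bigr)N\le\Bigl(\psi_k(\mu)-\frac1{8k^2}+o(1)\Bigr)N .
\]
By Lemma \ref{lem:faces} and \eqref{eq:euler}, with probability at least $\frac12-o(1)$ we have
\[
2g(G)\ge\Bigl(\frac{i+1-\psi_k(\mu)}{i+2}+\frac1{4k^2(k+2)}-o(1)\Bigr)N .
\]
Changing one edge changes $g$ by at most one, so $\operatorname{Var}g(G)\le N$ by the Efron--Stein inequality. The last bound therefore holds a.a.s. Comparing it with Theorem \ref{thm:window}(b) completes the proof.
\end{proof}

\section{Random bipartite graphs with a very small part}

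It remains to treat the transitions with $n_2\ll1/p$. When $t$ is of constant order, $G$ is essentially a subdivided complete graph with extra vertices attached to random triples. A parity condition then decides how many quadrilateral faces there can be.

\thmsmall*

\begin{proof}
In case (a) we have $d\gg1$ and $\tau_1\ll1$. So Lemma \ref{lem:centre} applies, with $q\sim n_1p^2$ and $n_2^{i-1}q^i\to\mu$. Now use Corollary \ref{cor:sub} for $\cG_{n_2,q}$ with $k=i+1$.

For (b), write $n=n_2$. Since $n_1p^2=t/\lambda\gg1$, a.a.s.\ all but $o(n^2)$ pairs in $Y$ are neighbourhoods of vertices of degree two. There are a.a.s.\ $(1+o(1))\theta n^2/6$ vertices of degree three in $X$, and their neighbourhoods are independent uniform triples. Vertices of $X$ of higher degree carry $O(n_1\lambda^4)=o(n^2)$ edges in expectation. So, up to an error $o(n^2)$ in $\tg$, we may replace $G$ by the following graph $G^*$. Subdivide every edge of the complete graph on $Y$ once. Then attach to each triple in $Y$ an independent $\mathrm{Poisson}(\theta/(n-2))$ number of new vertices of degree three.

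Let $T$ be the number of these new vertices, so that a.a.s.\ $T\sim\frac\theta3\binom n2$. Let $j_{uv}$ be the number of them adjacent to both $u$ and $v$. For any bounded set of pairs, the variables $j_{uv}$ are within total variation distance $O(1/n)$ of independent $\mathrm{Poisson}(\theta)$ variables. Define $\phi(0)=2$, and let $\phi(j)\in\{0,1\}$ be the parity of $j$ for $j\ge1$. Put $\Phi=\sum_{uv}\phi(j_{uv})$. By Chebyshev's inequality, a.a.s.
\[
\Phi\sim\rho\binom n2,\qquad\text{where }\rho=2e^{-\theta}+\tfrac12(1-e^{-2\theta}).
\]
Write $S=e(G^*)=2\binom n2+3T$. We claim that a.a.s.
\begin{equation}\label{eq:claim}
\tf(G^*)=\frac S2-\frac\Phi6+o(n^2).
\end{equation}

In any embedding there are exactly $j_{uv}+2$ corners $uxv$ joining $u$ and $v$. A face of length four uses two corners that join the same pair and lie at different vertices $x$. So there are at most $(S-\Phi)/2$ such faces. All other faces have length at least six, and the upper bound in \eqref{eq:claim} follows.

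For the lower bound we use (S2), with arbitrary cyclic orders. For each pair $uv$, match all but $\phi(j_{uv})$ of its corners into circuits of length four. This can be done so that the unused corners lie at the subdividing vertex. We obtain a packing $\cP$ with $(S-\Phi)/2$ circuits and $|\Omega|=\Phi$.

For $u\in Y$, let $L_u$ be the multigraph on $Y\setminus\{u\}$ with an edge $vv'$ for each new vertex attached to $\{u,v,v'\}$. Each blossom at $u$ traces a non-empty closed trail in $L_u$, and different blossoms give edge-disjoint trails. For fixed $L$, the expected number of cycles shorter than $L$ in $L_u$ is $O(1)$. The multigraphs $L_u$ have $3T$ edges in total. So the expected number of blossoms is at most $3\E T/L+O(n)$ for every fixed $L$, and $\cP$ a.a.s.\ has $o(n^2)$ blossoms.

Let $\cC$ consist of all circuits, directed or not, formed by three unused corners. They correspond to triangles on $Y$. The asymptotic independence of the $j_{uv}$ gives conditions (1) and (2) of Corollary \ref{cor:moments}, and the first part of (3), with $M=\rho\binom n2$ and $\Delta=\rho^2n$. Two circuits with two common segments lie on the same triangle, so they contribute only $O(n^3)$ triples. Hence $\cP$ extends by $\Phi/3-o(n^2)$ circuits, and Lemma \ref{lem:glue} proves \eqref{eq:claim}.

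Finally, $v(G^*)=\binom n2+T+n$, so \eqref{eq:euler} gives a.a.s.
\[
\tg(G^*)=\frac T2+\frac\Phi6+o(n^2)\sim\frac{\theta+\rho}6\binom n2\sim\frac{n^2}{24}\bigl(1+2\theta+4e^{-\theta}-e^{-2\theta}\bigr).\qedhere
\]
\end{proof}

By Theorem \ref{thm:window}(a), when $\lambda\gg1$ the one remaining question about the non-orientable genus is the behaviour of $\nu_k(G)/N$ for $(k-1)z^2\ge1+z$. For the orientable genus, Theorem \ref{thm:gap} shows that the answer is in general a different function of $\mu$, and it would be interesting to know whether this already happens for $k=4$.

\end{document}
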